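\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Cc}{\mathsf{C}}
\newcommand{\Cp}{\mathsf{C}^{\perp}}
\newcommand{\Cd}{\mathsf{C}_{\diamond}}
\newcommand{\Cdp}{\mathsf{C}_{\diamond}^{\perp}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\hS}{\mathsf{hS}}
\newcommand{\Dd}{\mathsf{D}}
\newcommand{\Ll}{\mathsf{L}}
\newcommand{\QFT}{\mathsf{QFT}}
\newcommand{\Qft}{\mathfrak{Qft}}
\newcommand{\Alg}{\mathsf{Alg}}
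\newcommand{\Ch}{\mathsf{Ch}_{\kk}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\ob}{\operatorname{\mathsf{ob}}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\LO}{\mathfrak{L}_{\Ss}\Op}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}

\title{\Large\textsc{Model structures for Algebraic Quantum Field Theory
via contractions of cones}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Carmona's theorems on model structures for algebraic
quantum field theories valued in chain complexes. The homotopy time-slice axiom
says that certain mapping cones are acyclic, and we turn it into structure by
choosing a contraction of each cone. A retract argument shows that freely adding
contractions to a theory that already satisfies the axiom is an acyclic
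cofibration. The time-slice comparison theorems follow from this fact. The
extension model structure, which imposes the local-to-global principle, needs
only the small object argument and Ken Brown's lemma. The theorem combining both
axioms is proved as stated when the time-slice maps lie in the local
subcategory. Otherwise it can fail, and we prove a corrected version.
\end{abstract}

\tableofcontents

\section{Introduction}

An algebraic quantum field theory (AQFT) attaches an algebra of observables to
each region of spacetime, in such a way that causally disjoint regions have
commuting observables. Two further axioms are often required. The
\emph{time-slice axiom} asks that observables be determined near a Cauchy
surface, and the \emph{local-to-global principle} asks that they be determined
by small regions. In gauge theory the algebras are differential graded, and both
axioms should be imposed only up to quasi-isomorphism.

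Benini, Schenkel and Woike described AQFTs as algebras over an operad and gave
them a projective model structure \cite{BSW19,BSW21}. Carmona \cite{Car} built
the two axioms into further model structures and compared the results. These
structures underlie later work on strictification and on prefactorization
algebras \cite{BCS,BCGS}. Our aim is to prove his results by elementary means.

Let us state them. We work with chain complexes over a field $\kk$ of
characteristic $0$. We write $\QFT(\Cp)$ for the category of AQFTs over an
orthogonal category $\Cp$, and $\Qft(\Cp)$ for its projective model structure.
The first result treats the time-slice axiom, once as structure and once as a
property.

\begin{mainthm}\label{A}
Let $\Ss$ be a set of maps in an orthogonal category $\Cp$. The homotopy theory
of AQFTs satisfying the homotopy $\Ss$-time-slice axiom is presented by each of
the following:
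\begin{itemize}
\item the projective model structure $\Qft_{\hS}(\Cp)$ on algebras over the
homotopical localization of the AQFT operad at $\Ss$;
\item a semimodel structure $\Ll_{\mathcal S}\Qft(\Cp)$ on $\QFT(\Cp)$, which is
a left Bousfield localization of $\Qft(\Cp)$ and has these AQFTs as its fibrant
objects.
\end{itemize}
The localization map of operads induces a Quillen equivalence between the two.
\end{mainthm}

This is \cite[Theorem A]{Car} as amended in the appendix of that paper.
Example~\ref{ex:semi} shows that the prefix ``semi'' cannot be removed.

The second result comes from the \emph{extension model structure} on operadic
algebras, the central construction of \cite{Car}. We obtain it over a general
base category in Corollary~\ref{cor:ext}.

\begin{mainthm}\label{B}
Let $\Cdp\subseteq\Cp$ be a full orthogonal subcategory. There is a model
structure $\Qft^{\Cd}(\Cp)$ on $\QFT(\Cp)$ which presents the homotopy theory of
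AQFTs satisfying the $\Cd$-local-to-global principle. It is Quillen equivalent
to $\Qft(\Cdp)$.
\end{mainthm}

The third result combines the axioms. It uses the local-to-global principle
formed in the localized operad, which we call the \emph{localized} principle
(Definition~\ref{def:localized}).

\begin{mainthm}\label{C}
Let $\Cdp\subseteq\Cp$ be a full orthogonal subcategory and $\Ss$ a set of maps
in $\Cc$. The homotopy theory of AQFTs satisfying the homotopy
$\Ss$-time-slice axiom and the localized $\Cd$-local-to-global principle is
presented by each of the following:
\begin{itemize}
\item a model structure $\Qft^{\Cd}_{\hS}(\Cp)$ on algebras over the localized
operad;
\item a semimodel structure $\Ll\Qft^{\Cd,\Ss}(\Cp)$ on $\QFT(\Cp)$.
\end{itemize}
The localization map of operads induces a Quillen equivalence between the two.

If $\Ss$ lies in $\Cd$, then the localized principle is the ordinary one, the
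second structure is the left Bousfield localization
$\Ll_{\mathcal S}\Qft^{\Cd}(\Cp)$, and both structures are Quillen equivalent to
$\Qft_{\hS}(\Cdp)$.
\end{mainthm}

When $\Ss$ lies in $\Cd$, this is exactly \cite[Theorem C]{Car}, again as
amended. For other $\Ss$, that theorem still uses the ordinary principle and
$\Ll_{\mathcal S}\Qft^{\Cd}(\Cp)$. In that form it is false, by
Example~\ref{ex:C}, so Theorem~\ref{C} has to differ from it.

The original proofs have four substantial inputs:
\begin{enumerate}
\item the equivalence between theories satisfying the homotopy time-slice axiom
and algebras over the localized operad, stated without proof as
\cite[Proposition 3.7]{Car};
\item the description of local objects in \cite{CFM};
\item the existence theorem for Bousfield localizations of Batanin and White
\cite{BW};
\item the Bousfield--Friedlander theorem of \cite{CarBF}.
\end{enumerate}
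We use none of them. The first, together with the comparison theorems, is
reduced to the short Lemma~\ref{lem:key}. The weak equivalences of the localized
structures can then be defined by an explicit functor, so that the second and
third give way to an adjunction and a countable union. The fourth is replaced by
Ken Brown's lemma. A single construction produces the semimodel structures of
Theorems~\ref{A} and~\ref{C}.

Several ideas are borrowed. Our generators for the localized operad are
Kontsevich's \cite[\S3.7]{Dri}. They are used to localize dg-categories in
\cite{KL}, and their reading as a contraction of a cone is known
\cite[Remark 3.37]{Chen}. Lemma~\ref{lem:key} is a linear analogue of the
argument for algebraically fibrant objects due to Nikolaus \cite{Nik} and Bourke
\cite[Theorem 19]{Bou}. Pulling back weak equivalences along a left Quillen
functor is a standard way to localize \cite[\S A.3.7]{Lur}, and the proof of
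Proposition~\ref{prop:semi} is a special case of Smith's argument
\cite{Bek,BW}. Theorem~\ref{thm:cell} is close to Cole's mixing of model
structures \cite{Col}, and its part (1) is proved essentially as in
\cite[Proposition 4.3]{Car}.

\paragraph{Outline:} Section~\ref{s:prelim} fixes terminology.
Section~\ref{s:time} proves Theorem~\ref{A}. Section~\ref{s:ext}, which is
independent of it, constructs the extension model structure.
Section~\ref{s:l2g} deduces Theorems~\ref{B} and~\ref{C}. A glossary follows,
and Appendix~\ref{s:counter} contains the two counterexamples.

\section{Field theories and operads}\label{s:prelim}

\begin{defn}
An \emph{orthogonal category} $\Cp$ is a small category $\Cc$ with a symmetric
relation $\perp$ on pairs of maps with a common target, stable under pre- and
postcomposition. Its objects are called \emph{regions}. An \emph{AQFT}, or
\emph{theory}, is a functor $A$ from $\Cc$ to unital dg-algebras such that the
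images of $A(f)$ and $A(f')$ commute in the graded sense whenever $f\perp f'$.
\end{defn}

\paragraph{Operads.}
Theories are the algebras over an operad $\Op=\Op^{\perp}_{\Cc}$ with colors
$\ob\Cc$ \cite{BSW21}. An operation $(U_1,\dots,U_n)\to V$ is a family of maps
$U_i\to V$ with a linear order, up to exchanging adjacent orthogonal maps. In
particular, a full orthogonal subcategory gives a full suboperad. A map of
operads $\iota$ induces a restriction functor $\iota^*$ on algebras, with left
adjoint $\iota_\sharp$.

Complexes are unbounded and homologically graded. The model category $\Ch$ has
generating cofibrations $\kk[n]\to\mathbb D^{n+1}$ and generating acyclic
cofibrations $0\to\mathbb D^n$, and all its objects are cofibrant. Algebras over
any colored dg-operad over $\kk$ form a locally finitely presentable category,
in which limits and filtered colimits are computed objectwise. This category
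carries the \emph{projective} model structure \cite[\S2]{Hin}: weak equivalences
and fibrations are the objectwise quasi-isomorphisms and surjections. The
generating maps are the images of those of $\Ch$ under the left adjoints
$\Phi_U$ of evaluation at the colors $U$.

\paragraph{Homotopy theories.}
We freely use basic model category theory \cite{Hir}. A \emph{semimodel
structure} \cite[Definition 2.1]{BW} satisfies the axioms of a model structure,
with one exception. The factorization of a map as an acyclic cofibration
followed by a fibration, and the lifting of acyclic cofibrations against
fibrations, are required only when the domain is cofibrant. Fibrations must be
closed under composition and pullback.

A \emph{homotopy equivalence} of categories with weak equivalences is a pair of
functors which preserve weak equivalences and are mutually inverse up to zigzags
of natural weak equivalences. It induces an equivalence of homotopy categories
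and of $\infty$-categorical localizations. A (semi)model category
\emph{presents the homotopy theory} of a class of AQFTs if it is homotopy
equivalent to the full subcategory on that class, equipped with the objectwise
quasi-isomorphisms.

\section{Time-slice localization by contractions}\label{s:time}

Fix a set $\Ss$ of maps in $\Cc$. For $s\colon U\to V$ in $\Ss$ and a theory
$A$, consider the mapping cone
\[
\Gamma_sA=A(V)\oplus A(U)[1],\qquad
\delta=\begin{pmatrix}d&s\\0&-d\end{pmatrix}.
\]
The theory satisfies the \emph{homotopy $\Ss$-time-slice axiom}, or is
\emph{homotopy $\Ss$-constant}, if every $A(s)$ is a quasi-isomorphism, that is,
if every $\Gamma_sA$ is acyclic. These theories form the full subcategory
$\QFT_{\hS}(\Cp)$.

\subsection{Structural approach}

\begin{defn}\label{def:L}
The dg-operad $\LO$ is obtained from $\Op$ by freely adjoining, for each
$s\colon U\to V$ in $\Ss$, unary operations $g\colon V\to U$, $a\colon V\to V$,
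$b\colon U\to U$ and $r\colon U\to V$ of degrees $0,1,1,2$, with
\[
dg=0,\qquad da=1-sg,\qquad db=1-gs,\qquad dr=sb-as.
\]
We write $\ell\colon\Op\to\LO$ for the canonical map, and $\Qft_{\hS}(\Cp)$ for
the projective model structure on $\Alg_{\LO}$.
\end{defn}

In an algebra, these equations are the four entries of $\delta H+H\delta=1$ for
$H=\left(\begin{smallmatrix}a&r\\g&-b\end{smallmatrix}\right)$. Hence \emph{an
$\LO$-algebra is a theory together with a contraction of each cone $\Gamma_sA$},
and morphisms are maps of theories commuting with the contractions. Over a
field, acyclic complexes are contractible. So the theories of the form $\ell^*B$
are exactly the homotopy $\Ss$-constant ones.

\begin{lem}\label{lem:key}
If $A$ is homotopy $\Ss$-constant, then the unit
$\eta\colon A\to\ell^*\ell_\sharp A$ is a projective acyclic cofibration.
\end{lem}

\begin{proof}
Factor $\eta$ as an acyclic cofibration $i\colon A\to Z$ followed by a
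surjection $p\colon Z\to\ell^*\ell_\sharp A$. Then $Z$ is homotopy
$\Ss$-constant, so each $\Gamma_sp$ is a surjection of acyclic complexes. An
acyclic complex is a sum of discs, hence projective. Therefore $\Gamma_sp$ is
isomorphic to the projection
\[
K_s\oplus\Gamma_s\ell^*\ell_\sharp A\longrightarrow\Gamma_s\ell^*\ell_\sharp A,
\qquad\text{with $K_s$ acyclic.}
\]
Take any contraction of $K_s$ and the given one on the second summand. This
makes $Z$ an $\LO$-algebra and $p$ a map of $\LO$-algebras. Now $i$ extends to a
map of $\LO$-algebras $\sigma\colon\ell_\sharp A\to Z$ with $\sigma\eta=i$.
Since $p\sigma\eta=\eta$, the universal property of $\eta$ gives $p\sigma=\id$.
Thus $\eta$ is a retract of $i$.
\end{proof}

\begin{prop}\label{prop:struct}
The functors $\ell_\sharp$ and $\ell^*$ form a homotopy equivalence between
$\QFT_{\hS}(\Cp)$ and $\Qft_{\hS}(\Cp)$.
\end{prop}

\begin{proof}
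The unit is a weak equivalence on $\QFT_{\hS}(\Cp)$, so $\ell_\sharp$ preserves
weak equivalences there. The counit is a weak equivalence by the triangle
identity.
\end{proof}

The next lemma serves only to match our operad with that of
\cite[Remarks 3.8]{Car}, where any model of the homotopical localization is
allowed. Following To\"en \cite{Toe}, it is the homotopy pushout of dg-operads
$\Op\leftarrow\coprod_{\Ss}\mathbb I\to\coprod_{\Ss}\mathbb J$. Here $\mathbb I$
and $\mathbb J$ are the $\kk$-linear categories generated by one arrow and by
one isomorphism between two objects.

\begin{lem}
The operad $\LO$ is a model for this homotopy pushout.
\end{lem}

\begin{proof}
The dg-category freely generated by $s,g,a,b,r$ is a free extension of
$\mathbb I$, and it is a resolution of $\mathbb J$ by
\cite[Corollary 3.7.3]{Dri}. So the homotopy pushout is computed by applying
Definition~\ref{def:L} to a cofibrant resolution $\Op'\twoheadrightarrow\Op$
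with the same colors, after lifting each $s$ to a cycle. We must show that
$\LO'\to\LO$ is a quasi-isomorphism.

Give $g,a,b,r$ the weights $1,2,2,3$, and filter both operads by total weight.
The differential of a new generator has smaller weight than the generator. The
associated graded complexes are therefore sums over trees whose vertices carry
operations of $\Op'$ or $\Op$ and whose inner edges carry new generators. Each
summand is a shifted tensor product of complexes of operations, modulo a finite
group. In characteristic $0$ this construction preserves quasi-isomorphisms. The
filtrations are exhaustive and bounded below, so the claim follows.
\end{proof}

\subsection{Property-based approach}

We localize in a setting that will also cover Theorem~\ref{C}.

\begin{hyp}\label{hyp}
We are given a set $\Dd$ of regions, a model structure $\M$ on $\QFT(\Cp)$ and a
model structure $\N$ on $\Alg_{\LO}$. In both, the fibrations are the
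surjections. Moreover:
\begin{itemize}
\item $f$ is a weak equivalence in $\N$ iff $f_U$ is a quasi-isomorphism for all
$U\in\Dd$;
\item $f$ is a weak equivalence in $\M$ iff $f_U$ and $\Gamma_sf$ are
quasi-isomorphisms for all $U\in\Dd$ and $s\in\Ss$;
\item $\M$ has a set $I$ of generating cofibrations between finitely presentable
cofibrant objects.
\end{itemize}
\end{hyp}

The projective structures satisfy this with $\Dd=\ob\Cc$. Under the hypothesis,
$\ell^*$ preserves fibrations and weak equivalences, so
$\ell_\sharp\colon\M\to\N$ is left Quillen. Let $q\colon Q\to\id$ be the
cofibrant replacement in $\M$ given by $\omega$ steps of the small object
argument for $I$. Call $f$ an \emph{$\Ss$-equivalence} if $\ell_\sharp Qf$ is a
weak equivalence in $\N$. This class is closed under retracts and has the
2-out-of-3 property. By Ken Brown's lemma it contains the weak equivalences of
$\M$, and a map $f$ between cofibrant objects belongs to it iff $\ell_\sharp f$
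is a weak equivalence.

The functor $\Gamma_s$ preserves limits and filtered colimits. So it has a left
adjoint $\Phi_s\colon\Ch\to\M$, which preserves finite presentability and is
left Quillen. The maps
\begin{equation}\label{eq:cells}
\Phi_s(\kk[n])\longrightarrow\Phi_s(\mathbb D^{n+1})
\end{equation}
are cofibrations between cofibrant objects. They are $\Ss$-equivalences, because
$\Gamma_s\ell^*$ takes surjections to acyclic fibrations, so that $\ell_\sharp$
takes \eqref{eq:cells} to acyclic cofibrations.

\begin{prop}\label{prop:semi}
Under Hypothesis~\ref{hyp}, the cofibrations of $\M$ and the $\Ss$-equivalences
are part of a semimodel structure $\Ll\M$. Its fibrant objects are the homotopy
$\Ss$-constant theories, and $\ell_\sharp\colon\Ll\M\rightleftarrows\N:\ell^*$
is a Quillen pair.
\end{prop}

\begin{proof}
Fix an infinite cardinal $\kappa$ bounding the sizes of $\kk$, $\Cc$ and $I$.
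Call an algebra \emph{small} if it has at most $\kappa$ elements. Smallness is
preserved by $\ell_\sharp$, by pushouts and by the small object argument for
$I$. The functor $Q$ commutes with filtered colimits, since the maps in $I$ are
finitely presentable.

Let $J$ be a set of representatives of the cofibrations between small cofibrant
theories which are $\Ss$-equivalences. Define the fibrations of $\Ll\M$ to be
the $J$-injective maps. The functor $\ell_\sharp$ sends $J$, and hence all
relative $J$-cell complexes, to acyclic cofibrations. So $\ell^*$ preserves
fibrations, and the small object argument for $J$ gives the required
factorization of maps with cofibrant domain.

Every $I$-injective map is a fibration and an $\Ss$-equivalence. To prove the
converse, let $p\colon A\to B$ be both, and take a lifting problem for $p$
against a map $K\to K'$ in $I$. The functor
$E(A)=\bigoplus_{U\in\Dd}H_*\big((\ell_\sharp QA)(U)\big)$ commutes with
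filtered colimits, and $E(A)$ has at most $\kappa$ elements when $A$ is small.
The map $p$ is the directed union of its restrictions to small subtheories, and
$E(p)$ is bijective. Hence we can choose an increasing sequence
$p_n\colon A_n\to B_n$ of such restrictions with three properties:
\begin{itemize}
\item the lifting problem factors through $p_0$;
\item the kernel of $E(p_n)$ maps to zero in $E(A_{n+1})$;
\item $E(B_n)$ maps into the image of $E(p_{n+1})$.
\end{itemize}
The union $p'\colon A'\to B'$ is an $\Ss$-equivalence between small theories.
Lift $K\to A'$ to $QA'$, and then lift $K'\to B'$ compatibly to $QB'$. Factor
$QA'\amalg_KK'\to QB'$ as a cofibration into a small theory $Z$ followed by an
$I$-injective map. By 2-out-of-3, $QA'\to Z$ is isomorphic to a map in $J$, so
it lifts against $p$. The composite $K'\to Z\to A$ solves the original problem.

The acyclic fibrations are thus the $I$-injective maps. Now factor an acyclic
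cofibration with cofibrant domain as a relative $J$-cell complex followed by a
fibration. The fibration is acyclic, so the given map is a retract of the first
factor, and it lifts against all fibrations. This completes the axioms. Since
$\ell^*$ also preserves $I$-injectivity over $\M$, that is, it sends acyclic
fibrations of $\N$ to $I$-injective maps, we have a Quillen pair.

Finally, a homotopy $\Ss$-constant theory has the form $\ell^*B$, so it is
fibrant. A fibrant theory is injective for the maps \eqref{eq:cells}, so its
cones are acyclic.
\end{proof}

\begin{thm}\label{thm:compare}
Under Hypothesis~\ref{hyp}, $\ell_\sharp\colon\Ll\M\rightleftarrows\N:\ell^*$ is
a Quillen equivalence, and $\ell_\sharp Q$ and $\ell^*$ form a homotopy
equivalence. A map between homotopy $\Ss$-constant theories is an
$\Ss$-equivalence iff it is a quasi-isomorphism on $\Dd$.
\end{thm}

\begin{proof}
The map $q$ induces quasi-isomorphisms on cones. So if $A$ is homotopy
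$\Ss$-constant, then $QA$ is too, and $\eta\colon QA\to\ell^*\ell_\sharp QA$ is
an objectwise quasi-isomorphism by Lemma~\ref{lem:key}. This gives the last
assertion. For $A=\ell^*B$, it also shows that the adjoint
$\varepsilon\colon\ell_\sharp Q\ell^*B\to B$ of $q$ is a weak equivalence in
$\N$, because $q=\ell^*\varepsilon\circ\eta$.

Let $X$ be cofibrant, and lift a given $f\colon X\to\ell^*B$ to
$f'\colon X\to Q\ell^*B$. The adjoint of $f$ is
$\varepsilon\circ\ell_\sharp f'$. It is a weak equivalence iff $f'$, or
equivalently $f$, is an $\Ss$-equivalence. This is the definition of a Quillen
equivalence. In particular, $A\leftarrow QA\to\ell^*\ell_\sharp QA$ is a natural
zigzag of $\Ss$-equivalences for every $A$. Together with $\varepsilon$, it
gives the homotopy equivalence.
\end{proof}

The localizing set $\mathcal S$ of \cite[\S3.2]{Car} consists of the maps
$\Phi_V(\kk[n])\to\Phi_U(\kk[n])$ induced by $s\colon U\to V$ in $\Ss$, for
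$n\in\mathbb Z$.

\begin{prop}\label{prop:Bousfield}
If $\Dd$ contains the source and target of every map in $\Ss$, then $\Ll\M$ is
the left Bousfield localization $\Ll_{\mathcal S}\M$. That is, its fibrant
objects are the $\mathcal S$-local objects and its weak equivalences are the
$\mathcal S$-local equivalences.
\end{prop}

\begin{proof}
Write $\Map$ for derived mapping spaces. For $U\in\Dd$, the functor $\Phi_U$ is
left Quillen, so $\Map_\M(\Phi_U\kk[n],A)\simeq\Map_{\Ch}(\kk[n],A(U))$. This
space has $\pi_0=H_nA(U)$. Hence the $\mathcal S$-local objects are the homotopy
$\Ss$-constant theories, that is, the theories $\ell^*B$. Since
$\Map_\M(X,\ell^*B)\simeq\Map_\N(\ell_\sharp QX,B)$, the $\mathcal S$-local
equivalences are the $\Ss$-equivalences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The first item is Proposition~\ref{prop:struct}. For the rest, apply
Propositions~\ref{prop:semi} and~\ref{prop:Bousfield} and
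Theorem~\ref{thm:compare} to the projective structures.
\end{proof}

\section{The extension model structure}\label{s:ext}

Let $F\colon\X\rightleftarrows\Y:G$ be a Quillen pair of cofibrantly generated
model categories, and suppose that $G$ preserves all weak equivalences. Let
$I_\X$ be the generating cofibrations of $\X$ and $J_\Y$ the generating acyclic
cofibrations of $\Y$. Assume that $FI_\X\cup J_\Y$ permits the small object
argument, which is automatic if $\Y$ is locally presentable. A map $f$ in $\Y$
is a \emph{$G$-equivalence} if $Gf$ is a weak equivalence.

\begin{thm}\label{thm:cell}\leavevmode
\begin{enumerate}
\item[(1)] The $G$-equivalences and the fibrations of $\Y$ define a model
structure $\Y^G$, cofibrantly generated by $FI_\X\cup J_\Y$ and $J_\Y$. The
functor $F\colon\X\to\Y^G$ is left Quillen.
\end{enumerate}
Let $R\to\id$ be a cofibrant replacement functor of $\Y^G$. Call $Y$
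\emph{colocal} if $RY\to Y$ is a weak equivalence in $\Y$.
\begin{enumerate}
\item[(2)] The cofibrant objects of $\Y^G$ are the colocal cofibrant objects of
$\Y$. A map between them is a cofibration in $\Y^G$ iff it is one in $\Y$.
Moreover, $\Y^G$ is homotopy equivalent to the full subcategory of $\Y$ on the
colocal objects.
\item[(3)] Suppose that the unit $X\to GFX$ is a weak equivalence for cofibrant
$X$. Then $F\colon\X\rightleftarrows\Y^G:G$ is a Quillen equivalence, and $Y$ is
colocal iff the derived counit $\mathbb LF\,GY\to Y$ is a weak equivalence
in~$\Y$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By adjunction, the $(FI_\X\cup J_\Y)$-injective maps are the fibrations that
are $G$-equivalences. The small object argument therefore gives one weak
factorization system, whose left class we take as the new cofibrations. The
other is the (acyclic cofibration, fibration) system of $\Y$. An old acyclic
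cofibration is a new cofibration and a $G$-equivalence. Conversely, factor such
a map as an old acyclic cofibration followed by a fibration. The fibration is a
$G$-equivalence, so the map is a retract of the first factor. Finally, $G$
preserves the fibrations and weak equivalences of $\Y^G$.

(2) The identity $\Y^G\to\Y$ is left Quillen. By Ken Brown's lemma, a
$G$-equivalence between cofibrant objects of $\Y^G$ is a weak equivalence in
$\Y$. So these objects are colocal, and $R$ turns $G$-equivalences into weak
equivalences of $\Y$. Thus $R$ and the inclusion form the asserted homotopy
equivalence. The naturality square of $R\to\id$ also shows:
\begin{equation}\tag{$*$}\label{star}
\parbox{0.85\textwidth}{a $G$-equivalence $Y'\to Y$ with $Y'$ colocal is a weak
equivalence in $\Y$ if and only if $Y$ is colocal.}
\end{equation}
Let $f\colon Y_0\to Y_1$ be a cofibration in $\Y$, with $Y_0$ cofibrant in
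$\Y^G$ and $Y_1$ colocal. Factor it in $\Y^G$ as a cofibration $i$ followed by
an acyclic fibration $p$. The middle object is colocal, so $p$ is an acyclic
fibration in $\Y$ by \eqref{star}. Hence $f$ is a retract of $i$. This proves
the claim about maps, and taking $Y_0$ initial proves the claim about objects.

(3) Let $X$ be cofibrant. The adjoint of $f\colon FX\to Y$ is $Gf$ composed with
the unit, so it is a weak equivalence iff $f$ is a $G$-equivalence. Hence we
have a Quillen equivalence. In particular, the derived counit is a
$G$-equivalence whose source is cofibrant in $\Y^G$, and \eqref{star} applies.
\end{proof}

Now let $\V$ be a cofibrantly generated closed symmetric monoidal model
category, and let $\iota\colon\mathcal B\to\mathcal P$ be a map of admissible
$\V$-operads. Admissibility means that the algebras carry the projective model
structure. As in the proof of \cite[Proposition 4.3]{Car}, it is understood to
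include the smallness needed to run the small object argument on free maps.
Taking $G=\iota^*$ recovers \cite[Proposition 4.3 and Theorem 4.9]{Car}.

\begin{cor}\label{cor:ext}
The projective fibrations and the $\iota^*$-equivalences define a cofibrantly
generated model structure on $\Alg_{\mathcal P}(\V)$, the \emph{extension model
structure}. It is combinatorial if $\V$ is.

Suppose that $\id\to\iota^*\iota_\sharp$ is a weak equivalence on cofibrant
algebras. Then $\iota_\sharp\dashv\iota^*$ is a Quillen equivalence between the
projective structure on $\Alg_{\mathcal B}(\V)$ and the extension structure. The
cofibrant objects of the latter are the projectively cofibrant $A$ for which
$\mathbb L\iota_\sharp\iota^*A\to A$ is an objectwise weak equivalence. The
cofibrations between them are the projective cofibrations.\qed
\end{cor}

The hypothesis on the unit is supplied by a standard fact.

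\begin{lem}\label{lem:full}
If $\iota$ is the inclusion of a full suboperad, then
$\id\to\iota^*\iota_\sharp$ is an isomorphism.
\end{lem}

\begin{proof}
Both functors preserve reflexive coequalizers, so it suffices to consider a free
$\mathcal B$-algebra. The functor $\iota_\sharp$ sends it to the free
$\mathcal P$-algebra on the same generators. At a color of $\mathcal B$, both
free algebras are built from the operations with all inputs and output in
$\mathcal B$, and these agree by fullness.
\end{proof}

\section{Local-to-global cellularization}\label{s:l2g}

Fix a full orthogonal subcategory $\Cdp\subseteq\Cp$. Write $\Op_\diamond$ for
its operad and $\iota\colon\Op_\diamond\to\Op$ for the inclusion.

\subsection{The local-to-global principle alone}

\begin{defn}
A theory $A$ satisfies the \emph{$\Cd$-local-to-global principle} if
$\mathbb L\iota_\sharp\iota^*A\to A$ is an objectwise quasi-isomorphism.
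\end{defn}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\Qft^{\Cd}(\Cp)$ be the extension model structure for $\iota$. By
Lemma~\ref{lem:full} and Theorem~\ref{thm:cell}(3), it is Quillen equivalent to
$\Qft(\Cdp)$, and its colocal objects are the theories satisfying the principle.
It presents their homotopy theory by Theorem~\ref{thm:cell}(2).
\end{proof}

\subsection{Combining the two axioms}

\paragraph{Structural approach:}
Let $\Qft^{\Cd}_{\hS}(\Cp)$ be the extension model structure for the inclusion
$\iota_\Ss$ of the full suboperad of $\LO$ on the colors $\ob\Cd$. This is the
model structure of \cite[Theorem 5.6]{Car}.

\begin{defn}\label{def:localized}
A homotopy $\Ss$-constant theory $A$ satisfies the \emph{localized
$\Cd$-local-to-global principle} if $B=\ell_\sharp A$ is colocal, that is, if
$\mathbb L(\iota_\Ss)_\sharp\iota_\Ss^*B\to B$ is an objectwise
quasi-isomorphism.
\end{defn}

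By Proposition~\ref{prop:struct}, one may equally take for $B$ the theory $A$
with any choice of contractions.

\paragraph{Property-based approach:}
We cellularize with respect to the cones as well as the regions of $\Cd$. The
functor
\[
G\colon\Qft(\Cp)\longrightarrow\Ch^{\,\ob\Cd\,\amalg\,\Ss},\qquad
A\longmapsto\big((A(U))_{U\in\Cd},\,(\Gamma_sA)_{s\in\Ss}\big),
\]
is a right adjoint that preserves surjections and weak equivalences. Let
$\Qft^{\Cd,\Ss}(\Cp)$ be the model structure that Theorem~\ref{thm:cell}
attaches to it. Its generating cofibrations are the maps \eqref{eq:cells}, the
maps $\Phi_U(\kk[n]\to\mathbb D^{n+1})$ for $U\in\Cd$, and the maps
$\Phi_U(0\to\mathbb D^n)$ for $U\in\Cc$. Their sources and targets are finitely
presentable, and they are cofibrant by Theorem~\ref{thm:cell}(1). So
Hypothesis~\ref{hyp} holds for
\[
\M=\Qft^{\Cd,\Ss}(\Cp),\qquad\N=\Qft^{\Cd}_{\hS}(\Cp),\qquad\Dd=\ob\Cd.
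\]

\begin{proof}[Proof of Theorem~\ref{C}]
The first item follows from Theorem~\ref{thm:cell}(2) and
Proposition~\ref{prop:struct}. The second item and the Quillen equivalence
follow from Proposition~\ref{prop:semi} and Theorem~\ref{thm:compare}.

Next, let $A$ be homotopy $\Ss$-constant. By Lemma~\ref{lem:key}, the map
$q\colon QA\to A$ agrees with $\ell_\sharp q$ up to objectwise
quasi-isomorphism. So $\ell_\sharp q$ is a weak equivalence in $\N$, and its
source is cofibrant. By \eqref{star}, $A$ is colocal for $\M$ iff
$\ell_\sharp A$ is colocal for $\N$. In particular, the bifibrant objects of
$\Ll\M$ are the projectively cofibrant theories that satisfy the homotopy
time-slice axiom and the localized principle.

Suppose now that $\Ss$ lies in $\Cd$. A quasi-isomorphism on $\Cd$ then induces
quasi-isomorphisms on all cones, so $\M=\Qft^{\Cd}(\Cp)$. The previous paragraph
shows that the two principles agree on homotopy $\Ss$-constant theories, and
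Proposition~\ref{prop:Bousfield} gives
$\Ll\M=\Ll_{\mathcal S}\Qft^{\Cd}(\Cp)$.

It remains to consider $j\colon\LO_\diamond\to\LO$. The contractions involve
only the restriction of a theory to $\Cd$. Given an $\LO_\diamond$-algebra $B$,
apply $\iota_\sharp$ to its underlying theory and transport the contractions
along the isomorphism of Lemma~\ref{lem:full}. The result has the universal
property of $j_\sharp B$. Hence $\id\to j^*j_\sharp$ is an isomorphism. The
extension model structure for $j$ has the same fibrations and weak equivalences
as $\N$. So Corollary~\ref{cor:ext} gives a Quillen equivalence
$\Qft_{\hS}(\Cdp)\rightleftarrows\Qft^{\Cd}_{\hS}(\Cp)$.
\end{proof}

\section{Glossary of the structures}

The two structures marked $\dagger$ are semimodel structures. In all the others,
the fibrations are the surjections.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|l|}
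\hline
\textit{Structure}&\textit{Operad}&\textit{Weak equivalences}\\
\hline
$\Qft(\Cp)$&$\Op$&quasi-isomorphisms on $\Cc$\\
$\Qft_{\hS}(\Cp)$&$\LO$&quasi-isomorphisms on $\Cc$\\
$\Ll_{\mathcal S}\Qft(\Cp)\ ^\dagger$&$\Op$&$\ell_\sharp Qf$ is a
quasi-isomorphism on $\Cc$\\
$\Qft^{\Cd}(\Cp)$&$\Op$&quasi-isomorphisms on $\Cd$\\
$\Qft^{\Cd,\Ss}(\Cp)$&$\Op$&quasi-isomorphisms on $\Cd$ and on cones\\
$\Qft^{\Cd}_{\hS}(\Cp)$&$\LO$&quasi-isomorphisms on $\Cd$\\
$\Ll\Qft^{\Cd,\Ss}(\Cp)\ ^\dagger$&$\Op$&$\ell_\sharp Qf$ is a
quasi-isomorphism on $\Cd$\\
\hline
\end{tabular}
\end{center}

\appendix
\section{Counterexamples}\label{s:counter}

These examples explain the form of the statements. The proofs above do not use
them.

\begin{ex}[The localization need not be a model structure]\label{ex:semi}
Let $\Cc$ be the poset $U\xrightarrow{s}V\to X\leftarrow W$. Declare only
$U\to X$ and $W\to X$ to be orthogonal, and take $\Ss=\{s\}$. Listing values at
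$(U,V,W,X)$, define
\[
A_1=(\kk[x],\kk,\kk[y],\kk\langle y,z\rangle),\qquad
A_2=(\kk[x],\kk,\kk[y],\kk).
\]
Here $|x|=|y|=0$, $dz=y$ and $s(x)=0$, and $y$ maps to $y$ in $A_1(X)$ and to
$0$ in $A_2(X)$. The projection $A_1\to A_2$ is an objectwise quasi-isomorphism.

Form $B_i$ from $A_i$ by adjoining $e$ at $U$ and $t$ at $V$, with $de=x$ and
$dt=s(e)$. Then $A_i\to B_i$ is a pushout of a map \eqref{eq:cells}. Both
$B_i(U)=\kk\langle x,e\rangle$ and $B_i(V)=\kk\langle e,t\rangle$ are
quasi-isomorphic to $\kk$, so $B_i$ is homotopy $\Ss$-constant. On the other
hand,
\[
B_1(X)=\kk\langle y,z,e,t\rangle/(ey-ye),\qquad
B_2(X)=\kk\langle e,t\rangle\simeq\kk.
\]
The words with one letter from $\{y,z\}$ and one from $\{e,t\}$ span a direct
summand of the complex $B_1(X)$. It has odd dimension $7$, so it is not acyclic.
As the unit spans another summand, $B_1\to B_2$ is not an objectwise
quasi-isomorphism. By Theorem~\ref{thm:compare}, it is not an $\Ss$-equivalence
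either.

If the projective cofibrations and the $\Ss$-equivalences belonged to a model
structure, then both maps $A_i\to B_i$ would be $\Ss$-equivalences, and so would
$B_1\to B_2$. This is a contradiction. The example also shows that $\Qft(\Cp)$
need not be left proper, a point left open at the end of \cite{Car}.
\end{ex}

\begin{ex}[The correction in Theorem~\ref{C} is needed]\label{ex:C}
For $m=1,2$, let $\Cc$ be the poset with a least element $X$ and incomparable
elements $\diamond_1,\dots,\diamond_m$. Take $\perp$ empty,
$\Cd=\{\diamond_1,\dots,\diamond_m\}$ and $\Ss=\{X\to\diamond_i\}_i$. The case
$m=2$ is the category of \cite[Example 5.16]{Car}.

We have $(\iota_\sharp B)(X)=\kk$ for every $B$, so the ordinary local-to-global
principle says that $\kk\to A(X)$ is a quasi-isomorphism. A theory which is also
homotopy $\Ss$-constant is then weakly equivalent to the constant theory $\kk$.
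Yet $\Qft^{\Cd}_{\hS}(\Cp)=\Qft_{\hS}(\Cp)$ contains the inequivalent constant
theories $\kk$ and $\kk\times\kk$. So it does not present the theories
satisfying these two axioms. For $m=1$, neither does
$\Ll_{\mathcal S}\Qft^{\Cd}(\Cp)$. Indeed, the maps in $\mathcal S$ are then
isomorphisms at $\diamond_1$, so this localization is $\Qft^{\Cd}(\Cp)$, which
presents all dg-algebras.

For $m=2$ the Quillen equivalence fails as well. Let $T$ be the free algebra on
$\kk[n]$. The map in $\mathcal S$ attached to $X\to\diamond_1$ restricts on
$\Cd$ to $(T,\kk)\to(T,T)$. If $A$ is local for it in $\Qft^{\Cd}(\Cp)$, then by
Theorem~\ref{B} the projection
\[
\Map(T,A(\diamond_1))\times\Map(T,A(\diamond_2))\longrightarrow
\Map(T,A(\diamond_1))
\]
is an equivalence, and so $H_nA(\diamond_2)=0$. By symmetry, every
$\mathcal S$-local object is acyclic on $\Cd$. The semimodel category
$\Ll_{\mathcal S}\Qft^{\Cd}(\Cp)$, which exists by \cite[Theorem A]{BW},
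therefore has trivial homotopy category, unlike $\Qft^{\Cd}_{\hS}(\Cp)$.
\end{ex}

\end{document}
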